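# An exact quantum Fisher sum rule for the spectral index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gómez and Jiménez proposed that the quantum Fisher information (QFI) of the de Sitter planar patch fixes the spectral index to be $n_s=0.9672$. We replace their numerical matching by an exact law. For single field backgrounds that approach de Sitter, or a common power law, at early and late times, the integrated QFI of the planar ground state equals a universal quadratic functional of the tilt $n_s(k)-1$. The identity covers all scales and uses no slow roll expansion. It gives a non-perturbative bound involving the running and a consistency inequality between the scalar and tensor tilts. We also evaluate the pure de Sitter QFI in closed form. Its anomalous tilt is zero, so it does not select the value $0.9672$.

## I. Introduction

The spectral index is our sharpest measure of how the early Universe departed from de Sitter (dS) space. Gómez and Jiménez [1,2] asked whether this number is universal, like a critical exponent, and whether it is encoded in the QFI of dilatations. A numerical evaluation and a matching prescription led them to $n_s=0.9672$ at one scale. The extension to other scales was left as a conjecture, and the tensor tilt was left undetermined.

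This raises a precise question:

*What does the planar quantum Fisher information fix about the primordial spectrum, exactly and independently of the model?*

Let $\mathcal F_0(\eta)$ be the QFI of the planar ground state under dS dilatations. For the asymptotically dS backgrounds defined in Sec. II we will prove

$$
\int \mathcal F_0\, d\ln|\eta|=\frac{2}{\pi^2}\int\frac{dk}{k}\int\frac{dk'}{k'}\,[n_s(k)-1]\,[n_s(k')-1]\,\ln\left|\frac{k+k'}{k-k'}\right| . \tag{1}
$$

The spectrum is a nonlinear functional of the background, yet (1) receives no corrections however strongly slow roll is violated. The kernel is the same for every model, and it is unchanged if dS is replaced by a power law. The universal object is this kernel, while the value of $n_s$ depends on the background.

The known general relations between background and spectrum are of two kinds. Some are expansions, such as general slow roll [3] and the recent solution of slow roll to arbitrary finite order [4]. Others are exact but require solving for the modes or solving an integral equation, as in inverse scattering [5] and the dilatation Ward identity [6]. Equation (1) is exact and contains only the background and the spectrum.

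Its closest mathematical relative is the continuous strong Szegő theorem of Kac and Akhiezer, in its form for Krein systems [7]. That theorem corresponds to a non-expanding reference background, $\gamma=0$ below. Related Szegő asymptotics are known for determinants of Bessel operators [8]. We borrow from Krein systems the idea of switching on the background gradually, and give a direct proof for all $\gamma>0$. To our knowledge the resulting sum rule and the tensor inequality are new.

## II. Brief Review on Curvature Fluctuations

We write $\tau=|\eta|$, $t=\ln\tau$, $\kappa=\ln k$ and $x=k\tau$. The modes of the curvature perturbation $\zeta$ and their late time spectrum satisfy

$$
\partial_\tau(z^2\partial_\tau f_k)+k^2z^2f_k=0,\qquad \mathcal P(k)=\frac{k^3}{2\pi^2}|f_k(0)|^2,\qquad n_s-1=\frac{d\ln\mathcal P}{d\kappa}, \tag{2}
$$

with Bunch–Davies conditions at $\tau\to\infty$. For a canonical field $z=\sqrt{2\epsilon}\,aM_P$, and for tensor modes $z\propto a$. A varying sound speed is included by taking $\tau$ to be the sound horizon and $z^2=2\epsilon a^2M_P^2/c_s$.

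The departure from dS is measured by

$$
\sigma(t)=2\,\frac{d\ln (z\tau)}{dt}=\sigma_0+s(t). \tag{3}
$$

We call the background *admissible* if $\sigma_0<2$ is a constant and $s$ is integrable and of bounded variation on the real line. No smallness is assumed and sudden transitions are allowed. Pure dS is $\sigma\equiv0$. The quasi dS metrics of [1] have $s=0$ and $\sigma_0=-2\delta$. We set $\gamma=1-\sigma_0/2>0$.

For $(q,p)=\sqrt{2k}\,z\,(f,\partial_\tau f/k)$ the mode equation becomes

$$
\partial_\tau q=Aq+kp,\qquad \partial_\tau p=-Ap-kq,\qquad A=\frac{-\gamma+s/2}{\tau}. \tag{4}
$$

The product $(q,p)\wedge(\tilde q,\tilde p)=q\tilde p-p\tilde q$ of two solutions is conserved. For $s=0$ a basis of solutions is

$$
\mathbf j=(j,j_1)=\sqrt{\tfrac{\pi x}{2}}\,\big(J_{\gamma+\frac12},J_{\gamma-\frac12}\big),\qquad
\mathbf h=(h,h_1)=i\sqrt{\tfrac{\pi x}{2}}\,\big(H^{(1)}_{\gamma+\frac12},H^{(1)}_{\gamma-\frac12}\big). \tag{5}
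$$

They obey $\mathbf h\wedge\mathbf j=1$ and, for real $x$, ${\rm Im}(\bar hh_1)=1$. The Bunch–Davies solution $(Q,P)$ of (4) is the one asymptotic to $\mathbf h$ as $\tau\to\infty$.

## III. Quantum Fisher information in the planar patch

A Gaussian state of the pair $(\mathbf k,-\mathbf k)$ has wave function proportional to $e^{-\Omega|\chi|^2}$. We normalize the QFI as four times the variance of the generator. Since $|\chi|^2$ is exponentially distributed with mean $1/(2\,{\rm Re}\,\Omega)$, the QFI about any parameter is

$$
\mathcal F=\frac{|\partial\Omega|^2}{({\rm Re}\,\Omega)^2}. \tag{6}
$$

See [9] for an earlier use of the QFI of such states in dS. Two states enter the construction of [1], and we treat both.

### A. The planar ground state

The ground state at time $\tau$, on which the Fock basis is built, is $\exp(-kz^2|\zeta_k|^2)$. A dilatation changes $t$ at fixed $x$. It identifies different modes through the variable $\chi=k^{(3-\sigma_0)/2}\zeta_k$, where $\sigma_0=0$ gives the dS isometry. Then $\Omega=(z\tau)^2\tau^{-\sigma_0}x^{\sigma_0-2}$, and (6) gives, for every mode,

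$$
\boxed{\mathcal F_0(t)=(\sigma-\sigma_0)^2=s(t)^2 .} \tag{7}
$$

### B. The squeezed state in pure de Sitter

The state $|\Lambda\rangle$ of [1] is the Bunch–Davies state written in this Fock basis. Its wave function is $\exp(-w\,kz^2|\zeta_k|^2)$ with $\bar w=-iP/Q$. Its QFI about $\ln\Lambda=\ln(xH)$ is therefore

$$
\mathcal F_\Lambda=\frac{|k\partial_kw|^2}{({\rm Re}\,w)^2}.
$$

In pure dS, $P/Q=ix/(x+i)$ and $1/w=1-i/x$. The squeezing amplitude is $(1-w)/(1+w)=1/(1+2ix)$, as in [1]. Since (6) is invariant under $w\to1/w$,

$$
\mathcal F_\Lambda=\frac1{x^2}=\frac{1}{x^2(1+4x^2)}+\frac{4}{1+4x^2}. \tag{8}
$$

The first term on the right comes from the squeezing phase and the second from its modulus. The total is an exact power, so the anomalous logarithmic slope $\alpha_F$ vanishes identically. The matching equation $\alpha_F(6\delta+2\delta^2)=2\delta$ of [1] then has only the solution $\delta=0$.

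The sum evaluated in [1] keeps only the phase. The phase term alone has an apparent tilt $4x^2/(1+4x^2)$, about $0.04$ at $x=0.1$, which the modulus term cancels exactly. Moreover, the weights as printed in [1] are not normalized. Without a cutoff that sum equals $(y^2+y-1)/[y^4(1+y)]$, with $y=4x^2$ and $H=1$. This is negative at $x=0.1$, so it is not a variance. We have not reproduced the numerical curve of [1], but (8) shows that a nonzero $\alpha_F$ is not a property of the dS QFI.

### C. The quantum tilt away from de Sitter

The identification of the Fisher tilt with the spectral tilt becomes exact when $\mathcal F_\Lambda$ is evaluated on the actual background. Suppose that $\sigma_0<1$ and that $s$ has compact support.

At small $\tau$ we have $(Q,P)=c_1\mathbf h+c_2\mathbf j$, with coefficients smooth in $k$. Here $c_1$ is the Jost function of Sec. IV, which does not vanish. The Bessel series give $h_1/h\simeq x/(2\gamma-1)$ and $\mathbf j/h=o(x)$, and they can be differentiated term by term. Hence $|k\partial_kw|\simeq x/(1-\sigma_0)$. Using ${\rm Re}\,w=1/|Q|^2$ we obtain, as $\tau\to0$,

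$$
x^2\mathcal F_\Lambda\simeq\left[\frac{4\pi^2(z\tau)^2\,\mathcal P(k)}{1-\sigma_0}\right]^2,\qquad
\frac12\,k\,\partial_k\ln (x^2\mathcal F_\Lambda)\to n_s(k)-1 . \tag{9}
$$

This is an exact version, at every $k$, of the renormalization group equation in [1]. It still requires solving for the modes. The ground state information (7) does not, and we turn to it now.

## IV. Model Independent Derivation of the Sum Rule

Define $n(\kappa)=n_s(k)-1-\sigma_0$ and

$$
K(u)=\frac{2}{\pi^2}\ln\coth\frac{|u|}{2},\qquad \hat K(\omega)=\frac{\tanh(\pi\omega/2)}{\pi\omega/2},\qquad \|n\|^2=\int n\,(K*n)\,d\kappa . \tag{10}
$$

**Theorem.** *For every admissible background, $n$ is bounded, $K*n$ is integrable, and*

$$
\boxed{\int\mathcal F_0\,dt=\|n\|^2 .} \tag{11}
$$

*With $L=\ln(k^{-\sigma_0}\mathcal P)$, the right hand side can also be written as*

$$
\|n\|^2=\int\frac{d\omega}{2\pi}\,\hat K\,|\hat n|^2
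=\frac1{\pi^2}\iint [L(\kappa)-L(\kappa')]^2\,\frac{\cosh(\kappa-\kappa')}{\sinh^2(\kappa-\kappa')}\,d\kappa\,d\kappa' . \tag{12}
$$

Equation (1) is the case $\sigma_0=0$. The proof has four steps:

1. We introduce a Jost function that interpolates between the power law and the actual spectrum.
2. We derive a local identity for the Jacobian of its modulus and phase.
3. We integrate this identity by rotating $x$ to the imaginary axis.
4. We eliminate the phase with a dispersion relation.

### A. The interpolating Jost function

Let $k\neq0$ lie in the quadrant $0\le\arg k\le\pi/2$. Let $\psi=(q,p)$ be the solution of (4) asymptotic to $\mathbf j$ as $\tau\to0$. It is real for real $k$. Define

$$
J=hp-h_1q,\qquad B=hp+h_1q,\qquad M=h_1p-hq .
$$

Thus $J(k,\tau)$ is the Jost function of the background with $s$ switched off beyond $\tau$, and $J(k,0)=1$. From (4), at fixed $k$,

$$
\tau\partial_\tau J=-\tfrac12 sB,\qquad \tau\partial_\tau B=2xM-\tfrac12 sJ. \tag{13}
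$$

We write

$$
\ln J=\tfrac12\ell+i\theta,\qquad J_*(t)=\exp\Big(-\tfrac12\int_{-\infty}^ts\Big),\qquad D=\tau\partial_\tau-k\partial_k .
$$

The dilatation generator $D$ is $\partial_t$ at fixed $x$. The Appendix proves the following facts.

**(a)** $J$ and $B$ are analytic in $k$ and real for imaginary $k$. The functions $J$, $1/J$, $\ln J$, $B$, $DJ$ and $DB$ are bounded uniformly in $k$ and $\tau$.

**(b)** At fixed $t$, both $J$ and $B$ tend to $J_*(t)$ as $x\to0$. As $x\to\infty$ along a non-real ray, $J\to1$ and $B\to0$.

**(c)** For real $k$, both $|\theta(k,\tau)|$ and $|\ell(k,\infty)-2\ln J_*(-\kappa)|$ are bounded by a fixed bounded, integrable function of $\kappa$ that vanishes at $\pm\infty$.

**(d)** $\mathcal P\propto k^{\sigma_0}|J(k,\infty)|^2$.

By (a) and (13), $\ell$ and $\theta$ are Lipschitz in $(\kappa,t)$. By (d), $n=\partial_\kappa\ell(k,\infty)$, so $n$ is bounded.

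### B. A local identity

Take $k$ real and let a prime denote $k\partial_k$ at fixed $\tau$. Since ${\rm Im}(\bar hh_1)=1$,

$$
{\rm Im}(B\bar J)=2pq,\qquad {\rm Im}\big[(hp'+h_1q')\bar J\big]=(pq)' .
$$

The equations for $\mathbf h$ give $B'=hp'+h_1q'+xM-\gamma J$. Therefore

$$
{\rm Im}\big[(B'-xM)\bar J\big]=(pq)'=\tfrac12\,{\rm Im}\big(B'\bar J+B\bar J'\big).
$$

Rearranging and using the second equation in (13),

$$
{\rm Im}(B\bar J')={\rm Im}\big[(B'-2xM)\bar J\big]=-{\rm Im}(\bar J\,DB).
$$

Multiply by $-s/|J|^2$. By the first equation in (13), the left side becomes $\ell'\,\tau\partial_\tau\theta-\theta'\,\tau\partial_\tau\ell$. This Jacobian is unchanged when $\tau\partial_\tau$ is replaced by $D$, so

$$
\ell'\,D\theta-\theta'\,D\ell=s\;{\rm Im}\frac{DB}{J}. \tag{14}
$$

### C. Rotation to imaginary momentum

Define, with the integrals taken at fixed $x$,

$$
\mathcal A(x)=\int\theta\,D\ell\,dt,\qquad \Psi(x)=\int s\,\frac{DB}{J}\,dt .
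$$

Apply Green's formula to (14) in the variables $(\ln x,t)$, on the strip $x_1\le x\le x_2$. The edges $t\to\pm\infty$ do not contribute, by (c). We get

$$
\mathcal A(x_2)-\mathcal A(x_1)=-\int_{x_1}^{x_2}{\rm Im}\,\Psi\,\frac{dx}{x}. \tag{15}
$$

To take limits we use a standard fact. If uniformly Lipschitz functions converge pointwise, their derivatives converge when integrated against a sequence that converges in $L^1$.

Apply this first to $B$, integrated against $s/J$. By (a) and (b),

$$
\Psi\to\int s\,\frac{\partial_tJ_*}{J_*}\,dt=-\frac12\int s^2dt\quad(x\to0),
$$

while $\Psi\to0$ as $x\to\infty$ along non-real rays.

The function $\Psi$ is bounded and analytic in the quadrant, continuous on its edges, and real on the imaginary axis. Apply Cauchy's theorem to $\Psi\,dx/x$ on the quarter annulus $x_1\le|x|\le x_2$ and take the imaginary part. The imaginary axis drops out. By dominated convergence only the small arc survives as $x_1\to0$ and $x_2\to\infty$, giving

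$$
\int_0^\infty{\rm Im}\,\Psi\,\frac{dx}{x}=-\frac\pi4\int s^2dt. \tag{16}
$$

Next parametrize a line of fixed $x$ by $\kappa=\ln x-t$:

$$
\mathcal A(x)=-\int\theta(k,x/k)\,\frac{d}{d\kappa}\ell(k,x/k)\,d\kappa .
$$

By (c), $\theta(k,x/k)$ converges in $L^1(d\kappa)$ to zero as $x\to0$, and to $\theta(k,\infty)$ as $x\to\infty$. The same standard fact, together with (15) and (16), yields

$$
-\int\theta(k,\infty)\,n\,d\kappa=\frac\pi4\int s^2dt. \tag{17}
$$

### D. Eliminating the phase

The function $\ln J(k,\infty)$ is bounded and analytic for $0<{\rm Im}\,\kappa<\pi/2$, and real on the upper edge. By reflection it extends to a strip of width $\pi$, with the same real part on both edges.

At height $y$, the derivative $\partial_\kappa\ell$ is therefore the Poisson integral of $n$, with Fourier multiplier $\cosh[\omega(\pi/2-y)]/\cosh(\pi\omega/2)$. Integrate the Cauchy–Riemann equation $\partial_y\theta=\frac12\partial_\kappa\ell$ down from $y=\pi/2$, where $\theta=0$. The result is Bode's relation [10],

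$$
\theta(k,\infty)=-\frac\pi4\,K*n . \tag{18}
$$

By (c), $K*n$ is integrable. Equations (7), (17) and (18) prove (11).

It remains to prove (12). By (c), $n(\kappa)-s(-\kappa)$ is the derivative of a bounded integrable function. Hence $\hat n$ is continuous, and $G*n$ is integrable for any normalized Gaussian $G$. Plancherel's theorem gives

$$
\int (G*n)(K*n)\,d\kappa=\int\frac{d\omega}{2\pi}\,\hat G\hat K|\hat n|^2 .
$$

Shrink the width of $G$, using dominated convergence on the left and monotone convergence on the right. This gives the first form in (12). The second follows from Plancherel's theorem for $L(\kappa+u)-L(\kappa)$ and

$$
\int_{-\infty}^\infty(1-\cos\omega u)\frac{\cosh u}{\sinh^2u}\,du=\pi\omega\tanh\frac{\pi\omega}{2}.\qquad\blacksquare
$$

### E. An exactly solvable check

For $d>0$ and $\lambda=\tanh d$, take

$$
1/z=W=(\tau+\lambda)\coth(\tau+d)-1 .
$$

This background is admissible with $\sigma_0=0$, and it is far from slow roll when $d$ is small. We have $W\simeq\lambda\tau$ at small $\tau$ and $W\simeq\tau$ at large $\tau$. Also $V\equiv\partial_\tau^2W/W=2/\sinh^2(\tau+d)$.

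With $E=\partial_\tau\ln W$,

$$
\frac{s^2}{4\tau}=\tau\Big(E-\frac1\tau\Big)^2=\tau V-\partial_\tau\Big(\tau E+\ln\frac W\tau\Big).
$$

Integrating,

$$
\int\mathcal F_0\,dt=-8\ln(1-e^{-2d})+4\ln\lambda=-4\ln(1-e^{-4d}).
$$

On the spectral side, (4) gives $\partial_\tau^2P+(k^2-V)P=0$. Up to a phase its Bunch–Davies solution is $P=e^{ik\tau}[k+i\coth(\tau+d)]/(k+i)$. Then $\mathcal P\propto(1+\lambda^2k^2)/(1+k^2)$ and $n=\tanh(\kappa+\ln\lambda)-\tanh\kappa$. From (12),

$$
\|n\|^2=8\int_{-\infty}^\infty\frac{\sin^2(\frac12\omega\ln\lambda)}{\omega\sinh\pi\omega}\,d\omega=4\ln\frac{(1+\lambda)^2}{4\lambda}=-4\ln(1-e^{-4d}).
$$

The two sides agree for every $d$.

## V. Consequences for Observables

### A. Tilt and running

Since $\hat K>0$, an admissible background has an exact power law spectrum if and only if $\mathcal F_0$ vanishes.

Suppose that $n$ and the running are square integrable. The inequalities $1-y^2/3\le\tanh y/y\le1$, inserted in (12), give

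$$
0\le\int n^2\,d\kappa-\int\mathcal F_0\,dt\le\frac{\pi^2}{12}\int\Big(\frac{dn_s}{d\ln k}\Big)^2d\kappa . \tag{19}
$$

Thus the integrated squared tilt is at least the integrated QFI, and the excess is controlled by the running alone. No higher order terms have been dropped.

### B. Contact with observational data

The last integrand in (12) is non-negative, so a finite window of scales already gives a bound. Suppose that $\sigma_0=0$ and that $1-n_s\ge\mu>0$ over an interval of length $\Delta$ in $\ln k$. Restricting (12) to this window,

$$
\int\mathcal F_0\,dt\ge\frac{2\mu^2}{\pi^2}\int_0^\Delta(\Delta-u)\frac{u^2\cosh u}{\sinh^2u}\,du\ge\mu^2\Big(\Delta-\frac{21\,\zeta(3)}{\pi^2}\Big). \tag{20}
$$

The last step extends the integral to infinity, which only adds a negative contribution. The constant is $21\zeta(3)/\pi^2\simeq2.56$.

As an illustration, power law fits give $n_s=0.9743\pm0.0034$ [11]. Taking $\mu=0.02$ and $\Delta=4$ requires $\int\mathcal F_0\,dt>5\times10^{-4}$, whatever happens on unobserved scales. Pure dS has $\mathcal F_0=0$.

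### C. Small scales

Consider an ultra slow roll stage, $z\propto\tau^2$, lasting an interval $N$ in $t$ between two dS stages. Then $s=6$ during that stage, so

$$
\|n_s-1\|^2=36N,\qquad \int(n_s-1)\,d\kappa=6N, \tag{21}
$$

where the second equality follows from (c).

A monotonic rise no steeper than the familiar $k^4$ [12] would have $K*n\le4$, and hence $\|n\|^2\le24N$. The sum rule therefore forbids such a spectrum.

A rough estimate, which is not part of the proof, locates the missing third. A narrow dip of the form $\mathcal P\propto(\kappa-\kappa_d)^2+\rho^2$ contributes about $8\ln(1/\rho)$ to (12). The known depth $\rho^2\sim e^{-3N}$ [13] then supplies $12N$.

### D. Tensor modes

The theorem also applies to $z\propto a$. Consider an expanding canonical model with $\epsilon>0$, whose scalar and tensor backgrounds are admissible with the same $\sigma_0<0$. An example is any smooth positive $\epsilon$ that equals a constant $\epsilon_0<1$ outside a finite range of e-folds.

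Let $Y=aH\tau$ and $\bar\epsilon=1-1/Y$, and let a dot denote $d/dt$. From the definitions,

$$
s_T=2(\gamma-Y),\qquad s_S=s_T+\frac{\dot\epsilon}{\epsilon},\qquad \dot Y=Y^2(\epsilon-\bar\epsilon),
$$

where $S$ and $T$ label scalars and tensors. Admissibility implies that $\ln\epsilon$ is bounded and that $Y\to\gamma>1$ at both ends. Since $\dot{\bar\epsilon}=\epsilon-\bar\epsilon$, the quantity $\bar\epsilon$ stays positive.

Integrating by parts, the cross term in $\int s_S^2\,dt$ is

$$
2\int s_T\,\frac{\dot\epsilon}{\epsilon}\,dt=4\int\dot Y\ln\epsilon\,dt=4\int\dot Y\ln\frac{\epsilon}{\bar\epsilon}\,dt .
$$

The last step holds because $\dot Y\ln\bar\epsilon$ is the derivative of a function of $Y$. Applying (11) to both sectors,

$$
\boxed{\|n_s-1-\sigma_0\|^2-\|n_t-\sigma_0\|^2=\int\Big[\Big(\frac{\dot\epsilon}{\epsilon}\Big)^2+4Y^2(\epsilon-\bar\epsilon)\ln\frac{\epsilon}{\bar\epsilon}\Big]dt\ \ge0 .} \tag{22}
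$$

Both terms in the integrand are non-negative, and equality holds only for constant $\epsilon$. In this norm the tensor spectrum is always at least as close to the power law as the scalar spectrum. Unlike the slow roll consistency relations [4], the inequality survives arbitrarily strong features.

## VI. Concluding Remarks

The planar QFI is tied to the spectral index in a model independent way, as [1] anticipated. The exact statement is that its time integral equals a universal squared norm of the tilt. This constrains all scales, the running and the tensor sector. It does not predict a numerical value of $n_s$, and (8) shows that the pure dS QFI has no anomalous tilt from which to extract one.

We have assumed linear perturbations, the Bunch–Davies state, and the same asymptotic power law at both ends. A model in which inflation ends is covered after continuing its background in this way, and (11) then refers to the spectrum of the continued background.

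## Appendix: Estimates on the Jost function

Constants $C$ may depend on the background, but not on $k$ or $\tau$. We assume $s\not\equiv0$, since otherwise $J=1$ and the theorem is trivial.

Let $m(x)=\min(1,|x|)^\gamma e^{{\rm Im}\,x}$ and $\beta=\min(\gamma,\frac12)$. In the quadrant, the standard Bessel asymptotics give $|\mathbf j|\le Cm$ and $|\mathbf h|\le C/m$, together with

$$
|h_1|\le C|x|^\beta/m\quad(|x|\le1),\qquad h_1=ih\,[1+O(1/|x|)]\quad(|x|\ge1). \tag{A1}
$$

**Upper bounds.** The solution $\psi$ is defined by

$$
\psi(\tau)=\mathbf j(x)+\frac12\int_{-\infty}^tU(x,\tilde x)\,{\rm diag}(1,-1)\,\psi(\tilde\tau)\,s(\tilde t)\,d\tilde t, \tag{A2}
$$

where $U(x,\tilde x)\phi=\mathbf j(x)\,[\mathbf h(\tilde x)\wedge\phi]-\mathbf h(x)\,[\mathbf j(\tilde x)\wedge\phi]$.

Since $m$ is non-decreasing along rays, $|U|\le Cm(x)/m(\tilde x)$. Iteration converges and gives $|\psi|\le Cm$, so $J$, $B$ and $M$ are bounded. At finite $\tau$ it also gives analyticity in $k$, including across the edges of the quadrant. By (13), $J(k,\tau)$ converges uniformly in $k$ as $\tau\to0$ and as $\tau\to\infty$.

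For imaginary $k$, the functions $q,p,h,h_1$ are real multiples of $i^{\gamma+1},i^\gamma,i^{-\gamma},i^{1-\gamma}$ respectively. Hence $J$ and $B$ are real there.

For two profiles with equal $L^1$ norms, Gronwall's inequality applied to (A2) gives $|\psi_1-\psi_2|\le Cm\|s_1-s_2\|_{L^1}$. Changing $t$ by $u$ at fixed $x$ only translates the profile, and $\|s(\cdot+u)-s\|_{L^1}\le|u|\,{\rm Var}(s)$. Hence $DJ$ and $DB$ are bounded.

**Horizon crossing estimate.** Define

$$
\Theta(k)=\int\min\big(|k\tau|^\beta,|k\tau|^{-1}\big)\,\big(|s|\,dt+|ds|\big).
$$

This function is positive, continuous and integrable in $\ln|k|$, and it vanishes as $|k|\to0,\infty$. We claim

$$
\big|J(k,\tau)-J_*\big(\min(t,-\ln|k|)\big)\big|\le C\,\Theta(k). \tag{A3}
$$

For $|x|\le1$, (A1) gives $B-J=2h_1q=O(|x|^\beta)$. By (13), $\tau\partial_\tau(J/J_*)=O(|s||x|^\beta)$, which integrates to (A3).

For $|x|\ge1$, we have $M-iB=(h_1-ih)(p-iq)=O(1/|x|)$. Then (13) gives

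$$
\tau\partial_\tau B=2ixB+O(1). \tag{A4}
$$

Solve this for $B$, substitute in $\tau\partial_\tau J=-sB/2$, and integrate by parts. The change of $J$ beyond $|x|=1$ is at most $C\int_{|x|\ge1}(|s|\,dt+|ds|)/|x|$. This proves (A3).

Integrating (A4) from $\tau/2$ to $\tau$ gives $|B|\le Ce^{-{\rm Im}\,x}+C/{\rm Im}\,x$ for $|x|\ge2$. Together with (A3) and the bound on $B-J$, this proves (b).

**Absence of zeros.** For real $k$, the vector $\psi$ is real and nonzero while $h_1/h$ is not real, so $J\ne0$.

For ${\rm Im}\,k>0$, any solution of (4) satisfies

$$
\partial_\tau{\rm Im}(\bar pq)={\rm Im}\,k\,(|p|^2+|q|^2).
$$

Since $\psi$ vanishes at $\tau=0$, we have ${\rm Im}(\bar pq)>0$. Since $\mathbf h$ vanishes at infinity, the same identity with $s=0$ gives ${\rm Im}(\bar h_1h)<0$. The two vectors cannot be parallel, so again $J\neq0$.

In both cases $|p+iq|$ and $|q|$ are at most $|p-iq|$. By (A1), $|B|\le2|J|$ for large $|x|$. Equation (13) then shows that $\ln J$ converges as $\tau\to\infty$, so $J(k,\infty)\ne0$ as well.

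Define $\ln J$ by continuity from $\tau=0$. For $|k|$ in a compact range it is bounded, by continuity on $0\le\tau\le\infty$. For small or large $|k|$, (A3) keeps $J$ within $C\Theta$ of a positive quantity bounded away from zero. This completes (a) and proves (c).

**The spectrum.** For real $k$, iterating the analogue of (A2) from $\tau=\infty$ constructs $(Q,P)$ and gives $|(Q,P)|\le C/m$. Evaluated at infinity, the conserved product $Qp-Pq$ equals $J(k,\infty)$.

As $\tau\to0$, (A2) gives $q=o(x^\gamma)$ and $p\simeq{\rm const}\cdot x^\gamma$. Also $z\simeq{\rm const}\cdot\tau^{-\gamma}$, because $s$ is integrable. Hence $J(k,\infty)={\rm const}\cdot k^{\gamma+1/2}f_k(0)$, which is (d).

## References

[1] C. Gómez and R. Jiménez, *The quantum de Sitter root of quasi de Sitter observables*, arXiv:2111.05380.

[2] C. Gómez and R. Jiménez, arXiv:2012.04003, arXiv:2103.10144 and arXiv:2105.05251.

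[3] E. D. Stewart, Phys. Rev. D **65**, 103508 (2002).

[4] W. Giarè, *Slow-Roll Inflation at Arbitrary Order*, arXiv:2610.28608.

[5] S. Habib, K. Heitmann and G. Jungman, arXiv:astro-ph/0409599; J. Mastache and A. Hurtado, arXiv:2606.06900.

[6] *Inflationary spectral tilts as a result of the dilatation symmetry breaking*, arXiv:1812.08981.

[7] S. A. Denisov, *Continuous analogs of polynomials orthogonal on the unit circle. Krein systems*, arXiv:0908.4049, Sec. 14.

[8] E. L. Basor and T. Ehrhardt, Commun. Math. Phys. **234**, 491 (2003).

[9] M. Rotondo and Y. Nambu, arXiv:1707.09702.

[10] H. W. Bode, *Network Analysis and Feedback Amplifier Design* (Van Nostrand, 1945).

[11] T. Louis et al. (ACT Collaboration), arXiv:2503.14452.

[12] C. T. Byrnes, P. S. Cole and S. P. Patil, arXiv:1811.11158.

[13] V. Briaud et al., arXiv:2501.14681; T. Fujita et al., arXiv:2503.19744.
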